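# Three remembered prices force the semimartingale property in Gaussian markets, and two do not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coviello and Russo proved that an optimal portfolio in a class $\mathcal A$ of strategies makes the log-price an $\mathcal A$-martingale, after a change of drift and measure. They deduced that the price is a semimartingale if $\mathcal A$ generates the whole filtration. For markets whose law is equivalent to a Gaussian law, we show that cubic polynomials in three past prices suffice, and that arbitrary Borel functions of the current price and two past prices do not. The main construction is an equivalent measure under which mixed fractional Brownian motion has exactly the three-dimensional marginals of Brownian motion, for every $H>1/2$. Four marginals can be matched only if $H>3/4$. We also lower the order in their weak Brownian motion criterion from eight to four, which is optimal.

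## 1. Introduction

### 1.1 Setting

We use the framework of [CR]. Let $(X_t)_{0\le t\le1}$ be a continuous process with $X_0=0$, and put $X_t=X_1$ for $t>1$. Define
$$J_\varepsilon(\theta)_t=\frac1\varepsilon\int_0^t\theta_s(X_{s+\varepsilon}-X_s)\,ds,\qquad V_\varepsilon(t)=\frac1\varepsilon\int_0^t(X_{s+\varepsilon}-X_s)^2ds .$$
The *forward integral* $J(\theta)_t=\int_0^t\theta\,d^-X$ is the limit in probability of $J_\varepsilon(\theta)_t$, provided the limit exists for each $t$ and has a continuous version. We write $[X]_t=t$ if $V_\varepsilon(t)\to t$ in probability for each $t$; the convergence is then uniform, by monotonicity. These notions are invariant under equivalent changes of measure.

Let $\mathcal A$ be a linear space of processes. The process $X$ is an *$\mathcal A$-martingale* if $J(\theta)_t$ exists and has mean zero for all $\theta\in\mathcal A$ and all $t$. An equivalent probability under which this holds is an *$\mathcal A$-martingale measure*.

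The process $X$ is a *weak Brownian motion of order $n$* if its $n$-dimensional marginals are those of Wiener measure $\mathbb W$.

For the utility problem, suppose $[X]_t=t$. Let $\mathcal A$ consist of forward integrable processes with square integrable paths, and let it be stable under multiplication by $1_{[0,t]}$. Given a utility $U\in C^1$ with $U'>0$, put $F(x)=U(e^x)$ and
$$L^\theta=\int_0^1\theta\,d^-X-\frac12\int_0^1\theta_t^2dt,\qquad \frac{dQ^\theta}{dP}=\frac{F'(L^\theta)}{E F'(L^\theta)} .$$
Here $L^\theta$ is the terminal log-wealth. A portfolio $\pi\in\mathcal A$ is *optimal* if it maximizes $EF(L^\theta)$. We assume one of the following.

* **(U1)** $F'$ is bounded, and $J(\theta)_1$ and $\int_0^1\theta^2dt$ are integrable for all $\theta\in\mathcal A$.
* **(U2)** $F$ is concave, and $F(L^\theta)$ and $F'(L^\theta)$ are integrable for all $\theta\in\mathcal A$.

Condition (U1) is the hypothesis of [CR]. Condition (U2) also admits power utilities with relative risk aversion above one.

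### 1.2 Previously known results

**Optimal portfolios.** Under (U1), Coviello and Russo [CR, §§4.3, 5.4] show that if $\pi$ is optimal, then $X-\int_0^\cdot\pi\,dt$ is an $\mathcal A$-martingale under $Q^\pi$. The converse holds for concave $F$. They conclude that $X$ is a semimartingale under their Assumption $\mathcal D$, which requires $\mathcal A$ to approximate the indicators of a generating family of each $\sigma$-field of the filtration.

Related results [BØ, AI, LŽ, KP] use simple strategies that depend on the whole past. The recent rough-path theorem of Ichiba and Shi [IS] allows multiplication by every bounded $\mathcal F_s$-measurable variable. Arandjelović and Schmock [AS] use a class that is dense in the simple strategies. None of these results bounds the number of past prices on which a position may depend.

**Martingale measures.** An $\mathcal A$-martingale measure excludes arbitrage in $\mathcal A$ [CR, §5.2]. A motivating example in [CR] is $W+\nu B^H$, where $B^H$ is a fractional Brownian motion independent of $W$ and $\nu\neq0$. Cheridito [Ch] proved that its law is equivalent to $\mathbb W$ for $H>3/4$, and that it is not a semimartingale for $1/2<H\le3/4$.

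In the latter range, absence of arbitrage is known for smooth strategies [BSV, CDR] and for simple strategies [Be]. Those arguments do not produce a martingale measure. To my knowledge, none was known even for the basic class $\{\psi(t,X_t)\}$.

**Weak Brownian motions.** Föllmer, Wu and Yor [FWY] constructed non-Brownian weak Brownian motions of every order, both equivalent and singular to $\mathbb W$. It is known that order four implies $[X]_t=t$ [FWY, CDR]. By [CR, §4.2], order eight implies the martingale property for all integrands $\psi(t,X_t)$ with $\psi$ Borel of polynomial growth.

### 1.3 New results

Let $\mathcal M_m$, the strategies of *memory $m$*, be the linear span of the processes
$$\theta_t=\psi(t,X_{t_1\wedge t},\dots,X_{t_m\wedge t},X_t),\qquad \psi\text{ Borel},\quad|\psi(t,x)|\le Ce^{C|x|}.\tag{1}$$
The dates $t_i\in[0,1]$ may differ between summands. The class $\mathcal M_0$ contains the classes $\mathcal A_X$ and $\mathcal A_S$ of [CR], where $S_t=e^{X_t-t/2}$.

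Let $\mathcal P_3\subset\mathcal M_3$ be the span of the processes
$$1_{(a,b]}(t)\,p(t,X_{t_1\wedge t},X_{t_2\wedge t},X_{t_3\wedge t}),\qquad p\text{ a polynomial of degree at most }3 .$$

**Theorem 1 (optimal portfolios).**

(a) Suppose $[X]_t=t$. Let $G$ be a finite-dimensional random vector, possibly constant, representing an insider's initial information. Suppose that the law of $(G,X)$ is equivalent to a Gaussian law, and that $\mathcal A$ contains $\mathcal P_3$ and the processes $G_i1_{(a,b]}$. Assume (U1) or (U2), and suppose there is an optimal $\pi$ with
$$E_{Q^\pi}\Big[|G|^2+\int_0^1(X_t^4+\pi_t^4)\,dt\Big]<\infty.\tag{2}$$
Then the law of $(G,X)$ is equivalent to $\mathrm{law}(G)\otimes\mathbb W$. In particular, $X$ is a semimartingale in the filtration generated by $G$ and $X$.

(b) One cannot replace $\mathcal P_3$ by $\mathcal M_2$. Let $X=W+\nu B^H$ with $1/2<H\le3/4$ and $\nu\ne0$, and let $\mu\in\mathbb R$. There is an equivalent probability under which the constant $\pi=\mu$ is optimal in $\mathcal M_2$ for $U=\log$, and (U1) and (2) hold.

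(c) Without the Gaussian hypothesis, no finite memory suffices. There is a single non-semimartingale $X$ with $[X]_t=t$ that has an $\mathcal M_m$-martingale measure for every $m$. Under that measure, $\pi=0$ is optimal in $\mathcal M_m$ for $U=\log$.

Under (U1), condition (2) follows from $E\int\pi^4dt<\infty$, because $X^2$ and $G_i1_{(0,1]}$ belong to $\mathcal A$. This is stronger than the second moment assumed in [CR]. I do not know whether it can be relaxed.

For a bounded operator $R\ge0$ on $L^2[0,1]$, let $\Gamma_R$ be the centered Gaussian law on $C[0,1]$ with covariance $\langle R1_{[0,s]},1_{[0,t]}\rangle$. Thus $\Gamma_{\rm Id}=\mathbb W$.

**Theorem 2 (martingale measures).**

(a) Let $K$ be an integral operator with symmetric kernel $k$ satisfying
$$|k(s,t)|\le C|t-s|^{\alpha-1}\quad\text{for some }\alpha\in(0,1],\tag{3}$$
and suppose ${\rm Id}+K\ge c\,{\rm Id}$ with $c>0$. Then there is $Q\sim\Gamma_{{\rm Id}+K}$ under which $X$ is a weak Brownian motion of order three. If $K\ge0$, this $Q$ is an $\mathcal M_2$-martingale measure.

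(b) Suppose that $[X]_t=t$ and that the law of $X$ is equivalent to a Gaussian law $\Gamma$. The following are equivalent:

1. there is a $\mathcal P_3$-martingale measure;
2. $X$ is a weak Brownian motion of order four under some equivalent measure;
3. $\Gamma\sim\mathbb W$.

**Corollary 3.** Let the discounted price be $S_t=S_0\exp(\sigma W_t+\nu B^H_t+\mu t)$, with $\sigma>0$, $\nu\neq0$ and $1/2<H\le3/4$. Define $X$ by $S_t=S_0e^{\sigma X_t-\sigma^2t/2}$. Then $S$ has an $\mathcal M_m$-martingale measure if and only if $m\le2$. In particular, there is no arbitrage in $\mathcal M_2$.

The last assertion needs neither continuity of the strategy nor a lower bound on wealth. It complements [BSV], which treats smooth strategies but allows other path functionals.

**Theorem 4 (weak Brownian motions).** Every continuous weak Brownian motion of order $m+4$ is an $\mathcal M_m$-martingale. Thus order eight in [CR] can be replaced by four. This is optimal: there is a continuous weak Brownian motion of order three for which $\int_0^{1/2}X\,d^-X$ does not exist.

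## 2. Tools

We use the following published results. For (T2), (T3) and (T5), see [Bo]. The norm of a measure is its total variation.

**(T1) Itô's formula** [RV]. If $[X]_t=t$, $Y$ is any random vector and $\Phi$ is smooth, then
$$\int_a^b\partial_x\Phi(Y,u,X_u)\,d^-X_u=\big[\Phi(Y,u,X_u)\big]_a^b-\int_a^b(\partial_u+\tfrac12\partial_x^2)\Phi(Y,u,X_u)\,du.$$

**(T2) Feldman–Hájek and Cameron–Martin.** For bounded $R_1,R_2\ge c\,{\rm Id}$ with $c>0$, we have $\Gamma_{R_1}\sim\Gamma_{R_2}$ if and only if $R_1-R_2$ is Hilbert–Schmidt. Translating such a law by $\int_0^\cdot b$, with $b\in L^2$, gives an equivalent law.

**(T3) Kakutani.** If $\mu_\ell\sim\nu_\ell$ are probabilities and $\sum\|\mu_\ell-\nu_\ell\|<\infty$, then $\bigotimes\mu_\ell\sim\bigotimes\nu_\ell$.

**(T4) Carbery–Wright** [CW]. If $p$ is a polynomial of degree at most two in a Gaussian vector and $\|p\|_2>0$, then $P(|p|\le\varepsilon\|p\|_2)\le C\sqrt\varepsilon$, with $C$ absolute.

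**(T5) Hypercontractivity.** If $g=\sum_d g_d$ is a Wiener chaos expansion and $q\ge2$, then $\|g\|_q^2\le\sum_d(q-1)^d\|g_d\|_2^2$.

**Smooth strategies.** Fix dates $t_1,\dots,t_m$. Call a strategy *smooth* if it is a finite sum of terms $1_{(a,b]}(t)\varphi(Y,X_t)$, where $Y=(X_{t_i}:t_i\le a)$ and $\varphi\in C_c^\infty$.

Let $\mu$ be a finite measure on paths and $1\le q<\infty$. Every process (1) in $L^q(dt\otimes\mu)$ is a limit in that space of smooth strategies with the same dates. Indeed, between consecutive dates it is a Borel function of $(t,Y,X_t)$, and the functions $1_{(a,b]}\otimes\varphi$ span a dense subspace of $L^q$ of any finite Borel measure.

If $\theta$ is smooth and $[X]_t=t$, then (T1) gives
$$J(\theta)_t-J(\theta)_s=\int g(u,X_{t_1},\dots,X_{t_m},X_u)\,\lambda(du).\tag{4}$$
Here $g$ is bounded, $\lambda$ is a finite measure, and neither depends on the law of $X$. Hence the $r$-th moment of (4) is determined by the laws of the vectors $(X_{t_1},\dots,X_{t_m},X_{u_1},\dots,X_{u_r})$.

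## 3. Cubic strategies force equivalence with Wiener measure

**Proposition 5.** Under a probability $Q$, let $[X]_t=t$, and let the law of $(G,X)$ be equivalent to a Gaussian law $\Gamma$. Let $\pi$ be a measurable process such that (2) holds under $Q$. Suppose $M=X-\int_0^\cdot\pi\,dt$ is an $\mathcal A$-martingale, where $\mathcal A$ is spanned by $\mathcal P_3$ and the $G_i1_{(a,b]}$. Then $\Gamma\sim\mathrm{law}(G)\otimes\mathbb W$.

*Proof.* Unmarked expectations and norms of random variables refer to $Q$. Put $\varpi(u)=\|\pi_u\|_4$ and $B=(\int_0^1\varpi^2)^{1/2}<\infty$. For a step function $f$, write $X_t(f)=\int_0^tf\,dX$ and $X(f)=X_1(f)$, and let $\|f\|$ be its $L^2[0,1]$ norm.

*Step 1: linear forms.* By (T1),
$$X_t(f)^4=4\int_0^tX_u(f)^3f(u)\,d^-M_u+4\int_0^tX_u(f)^3f(u)\pi_u\,du+6\int_0^tX_u(f)^2f(u)^2du.$$
The first integrand lies in $\mathcal P_3$, since each of its monomials involves at most three dates. So the first integral has mean zero.

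Taking $f=1$ and using (2) gives $\sup_tEX_t^4<\infty$. Therefore $y=\sup_t\|X_t(f)\|_4$ is finite for every step function $f$. Hölder's inequality gives $y^4\le4B\|f\|y^3+6\|f\|^2y^2$, whence
$$\sup_t\|X_t(f)\|_4\le C_1\|f\|,\qquad C_1=4B+3.\tag{5}$$

*Step 2: quadratic forms.* Let $e_i=\sqrt n\,1_{((i-1)/n,\,i/n]}$, and let $A=(a_{il})$ be a symmetric $n\times n$ matrix. Put
$$N_t=\sum_{i,l}a_{il}\Big(X_t(e_i)X_t(e_l)-\int_0^te_ie_l\Big),\qquad h_u=2\sum_{i,l}a_{il}e_i(u)X_u(e_l).$$
By (5), $\int_0^1\|h_u\|_4^2\,du\le4C_1^2\|A\|_{HS}^2$. By (T1),
$$N_t^2=2\int_0^tNh\,d^-M+2\int_0^tNh\pi\,du+\int_0^th^2du,$$
and $Nh\in\mathcal P_3$. So the finite number $z=\sup_t\|N_t\|_2$ satisfies
$$z^2\le4C_1B\|A\|_{HS}\,z+4C_1^2\|A\|_{HS}^2.$$
It follows that
$$\|N_1\|_2\le C_2\|A\|_{HS},\tag{6}$$
with $C_2$ independent of $n$ and $A$.

*Step 3: transfer to $\Gamma$.* By (T4) and absolute continuity, there is $\varepsilon>0$ such that
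$$Q\big(|p|\le\varepsilon\|p\|_{L^2(\Gamma)}\big)\le\tfrac12$$
for every polynomial $p$ of degree at most two in finitely many values of $X$ with $\|p\|_{L^2(\Gamma)}>0$. Consequently $\|p\|_{L^2(\Gamma)}\le\sqrt2\,\varepsilon^{-1}\|p\|_2$.

By (5), there is a bounded operator $\Sigma\ge0$ with $E_\Gamma X(f)^2=\langle\Sigma f,f\rangle$. By (6),
$$\Big|\sum_{i,l}a_{il}\langle(\Sigma-{\rm Id})e_i,e_l\rangle\Big|=|E_\Gamma N_1|\le C\|A\|_{HS}.$$
Taking the supremum over $A$ and letting $n\to\infty$ shows that $\Sigma-{\rm Id}$ is Hilbert–Schmidt.

Let $(g_r)$ be an orthonormal basis, in $L^2(\Gamma)$, of the affine functions of $G$. By the Riesz theorem,
$$E_\Gamma[X(f)\mid G]=\sum_rg_r\langle b_r,f\rangle\quad\text{with }b_r\in L^2.$$
Under $\Gamma$, the conditional law of $X$ given $G$ is thus $\Gamma_R$ translated by $\sum_r g_r\int_0^\cdot b_r$, where $R=\Sigma-\sum_r b_r\otimes b_r$. The operator $R-{\rm Id}$ is Hilbert–Schmidt. If $R$ is injective, it is therefore boundedly invertible, and (T2) completes the proof.

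*Step 4: injectivity.* Extend $X_t(f)$ to $f\in L^2$ by continuity, under both $Q$ and $\Gamma$. The two extensions agree, as one sees along almost surely convergent subsequences.

Suppose $Rf=0$ with $f\neq0$. Then $X(f)=c(G)$ almost surely, for an affine function $c$. Put $v(t)=\int_t^1f^2$. We have
$$E(X_1(f)-c(G))^2-E(X_t(f)-c(G))^2=v(t)+2\int_t^1f(u)\,E\big[(X_u(f)-c(G))\pi_u\big]du .$$
For step functions this identity follows from (T1) and the hypothesis on $M$. It extends to $f\in L^2$ by (5).

The left side is nonpositive. For $u\ge t$, (5) gives
$$\|X_u(f)-c(G)\|_2=\|X(f1_{(u,1]})\|_2\le C_1\sqrt{v(t)}.$$
Let $T=\inf\{t:v(t)=0\}$, which is positive. For $t<T$ we obtain
$$0<v(t)\le2C_1v(t)\Big(\int_t^T\varpi^2\Big)^{1/2}.$$
This is impossible as $t\uparrow T$. ∎

**Proof of Theorem 1(a).** We show that $M=X-\int_0^\cdot\pi\,dt$ is an $\mathcal A$-martingale under $Q^\pi$. For $\theta\in\mathcal A$, the function $\lambda\mapsto F(L^{\pi+\lambda\theta})$ has derivative $F'(L^\pi)\int_0^1\theta\,d^-M$ at zero.

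Its difference quotients for $0<|\lambda|\le1$ are dominated by an integrable variable. Under (U1) this is immediate, as in [CR]. Under (U2) the function is concave, so the quotients lie between those at $\lambda=\pm1$, which are integrable.

Optimality therefore gives $E_{Q^\pi}\int_0^1\theta\,d^-M=0$. Replace $\theta$ by $\theta1_{[0,t]}$ and apply Proposition 5. Under an equivalent measure, $X$ is then a Brownian motion independent of $G$, and Girsanov's theorem gives the semimartingale property. ∎

**Proof of Theorem 2(b).** Proposition 5 with $\pi=0$ gives 1⇒3 once we check (2). The identities
$$X_t^2=2J(X)_t+t,\qquad X_t^4=4J(X^3)_t+6\int_0^tX_u^2du$$
give $EX_t^2=t$ and then $EX_t^4=3t^2$.

The implication 3⇒2 is trivial. For 2⇒1, (T1) expresses the integral of a generator of $\mathcal P_3$ in the form (4), with $m=3$ and $g$ of polynomial growth. Its mean is therefore the same as under $\mathbb W$, namely zero. ∎

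## 4. An equivalent weak Brownian motion of order three

Up to equivalence, we write the Gaussian process as a sum of independent layers. Each layer is a Brownian motion in which the bridges over certain pairs of disjoint intervals are slightly correlated. Three observation times can see at most one complete pair in a layer. This lets us cancel all the correlations in a layer at a cost that does not grow with the number of pairs.

### 4.1 Correcting many pairs at once

The idea of restoring limited independence by mixing in a small, oppositely biased component comes from [AGM]; see also [OZ].

**Lemma 6.** Let $\mu=\bigotimes_{i=1}^N(\mu_i\otimes\mu_i')$ be a product of probability measures, and call the coordinates $x_i,x_i'$ the $i$-th pair. Let $g_i(x_i,x_i')\ge-1$ be integrable, with zero integral in each variable separately. Let $0<\delta<1/4$. There is a probability $\mu^*$ with bounded, strictly positive $\mu$-density such that:

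(i) any three coordinates have the same joint law under $\mu^*$ and $\mu$;

(ii) $\ \big\|\mu^*-\prod_i(1+g_i)\,\mu\big\|\le16\delta+4\sum_i\int|g_i|1_{\{|g_i|>\delta\}}d\mu$;

(iii) for $i\ne l$ there is a probability $\mu^{il}\le(1+2\delta)\mu$ that has the same marginal as $\mu^*$ on every set of at most four coordinates meeting both pair $i$ and pair $l$.

*Proof.* Obtain $u_i$ from $g_i1_{\{|g_i|\le\delta\}}$ by centering first in $x_i$ and then in $x_i'$. Then $u_i$ has zero integral in each variable, and
$$|u_i|\le4\delta,\qquad\|u_i-g_i\|_1\le4\int|g_i|1_{\{|g_i|>\delta\}}d\mu.$$
Put $\tau=8\delta$ and define
$$\frac{d\mu^*}{d\mu}=\frac1{1+\tau}\prod_i(1+u_i)+\frac\tau{1+\tau}\prod_i\Big(1-\frac{u_i}\tau\Big).$$
Both products are bounded, strictly positive probability densities. We have $\|\mu^*-\prod(1+u_i)\mu\|\le2\tau$. Changing one factor at a time gives
$$\Big\|\prod(1+u_i)-\prod(1+g_i)\Big\|_1\le\sum\|u_i-g_i\|_1.$$
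This proves (ii).

Expand the density as $\sum_Sc_{|S|}\prod_{i\in S}u_i$. Then $c_0=1$, $c_1=0$ and $c_2=1/\tau$. When we take a marginal, the term indexed by $S$ vanishes unless both coordinates of every pair in $S$ are retained. This proves (i). It also proves (iii), with $\mu^{il}=(1+u_iu_l/\tau)\mu$, since $|u_iu_l|/\tau\le2\delta$. ∎

### 4.2 The construction

**Proposition 7.** Let $K$ satisfy (3) and ${\rm Id}+K\ge c\,{\rm Id}$ with $c>0$. There is a weak Brownian law $Q\sim\Gamma_{{\rm Id}+K}$ of order three with the following additional property. For all $t_1,t_2$ there are a constant $C$ and a probability $\widetilde Q\le C\,\mathbb W$ such that, for all $u,v$, the vector $(X_{t_1},X_{t_2},X_u,X_v)$ has the same law under $Q$ and $\widetilde Q$.

*Proof.*

*Step 1: decomposition of the kernel.* On the triangle $0<s<t<1$ put
$$D(s,t)=\iint_{s<u<v<t}k(u,v)\,du\,dv.$$
In the weak sense, $\partial_s\partial_tD=-k$. By (3),
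$$|D|\le C(t-s)^{1+\alpha},\qquad|\partial_sD|+|\partial_tD|\le C(t-s)^\alpha.$$

Choose $\beta\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\beta(x-i)=1$. Choose $\eta\in C_c^\infty(2,8)$ with $\sum_{j\in\mathbb Z}\eta(2^jx)=1$ for $x>0$. On the triangle define
$$a_{ji}=-\partial_s\partial_t\big[\beta(2^js-i)\,\eta(2^j(t-s))\,D(s,t)\big],$$
and set $a_{ji}=0$ elsewhere. Only the indices $j\ge2$ and $0\le i\le2^j$ contribute. The cutoff has compact support in $I_{ji}\times I'_{ji}$, where
$$I_{ji}=2^{-j}(i-1,i+1),\qquad I'_{ji}=2^{-j}(i+1,i+9).$$
Leibniz's rule gives $|a_{ji}|\le C2^{j(1-\alpha)}$, so
$$\|a_{ji}\|_{L^2}\le C2^{-j\alpha}.\tag{7}$$
On the triangle, $\sum a_{ji}=k$. The sum is locally finite and converges absolutely in $L^1$.

Call $(j,i)$ *interior* if $1\le i\le2^j-9$. In that case $I_{ji}\times I_{ji}'$ lies in the triangle, so $a_{ji}$ is the mixed derivative of a function compactly supported in this rectangle. It therefore has zero integral in each variable:
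$$a_{ji}\in L_0^2(I_{ji})\otimes L^2_0(I'_{ji}),\tag{8}$$
where $L_0^2(I)$ denotes the functions of mean zero supported in $I$. For each $j$, at most ten contributing indices are not interior.

Fix a large integer $j_0$. A *layer* is an index $\ell=(j,r)$ with $j\ge j_0$ and $0\le r\le9$. Its members are the interior $(j,i)$ with $i\equiv r\pmod{10}$. Within a layer, all the intervals $I_{ji},I'_{ji}$ are disjoint.

Let $K_\ell$ have kernel $\sum_i(a_{ji}(s,t)+a_{ji}(t,s))$, summed over the layer. This operator is block diagonal, so $\|K_\ell\|_{op}\le C2^{-j\alpha}$ by (7). Also by (7), the terms belonging to no layer have summable $L^2$ norms. Hence
$$K-\sum_\ell K_\ell\quad\text{is Hilbert–Schmidt.}\tag{9}$$

*Step 2: independent layers.* Put
$$w_\ell=2^{-j\alpha/2},\qquad w_0=1-\sum_\ell w_\ell,\qquad R_\ell={\rm Id}+K_\ell/w_\ell,\qquad\Gamma_\ell=\Gamma_{R_\ell}.$$
For $j_0$ large, $w_0>0$ and $\frac12{\rm Id}\le R_\ell\le2\,{\rm Id}$. Each $K_\ell$ is Hilbert–Schmidt, so $\Gamma_\ell\sim\mathbb W$. On sequences of paths define
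$$\Lambda(y)=\sqrt{w_0}\,y^0+\sum_\ell\sqrt{w_\ell}\,y^\ell.$$

The series converges uniformly almost surely, under both $\mathbb W\otimes\bigotimes\Gamma_\ell$ and $\mathbb W\otimes\bigotimes\mathbb W$. Indeed, $\sum\sqrt{w_\ell}<\infty$, and $E\|y^\ell\|_\infty$ is uniformly bounded by Kolmogorov's criterion.

Under the second product, $\Lambda$ has law $\mathbb W$. Under the first, it is Gaussian with covariance operator ${\rm Id}+\sum K_\ell\ge w_0\,{\rm Id}$. By (9) and (T2), this law is equivalent to $\Gamma_{{\rm Id}+K}$.

*Step 3: the density of one layer.* For an interval $I$, the *bridge* of a path $y$ over $I$ is $y$ minus its chord on $I$, extended by zero. Its values are Wiener integrals of elements of $L^2_0(I)$.

Write $y=\bar y+\sum_i(x_i+x_i')$, where $x_i,x_i'$ are the bridges over the intervals $I_{ji},I_{ji}'$ of layer $\ell$. Under $\mathbb W$, all these components are independent. Let $\mu$ be the joint law of the bridges under $\mathbb W$.

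By (8), under $\Gamma_\ell$ the path $\bar y$ and the different pairs $(x_i,x_i')$ remain independent, and each of $\bar y,x_i,x_i'$ keeps its law. Therefore
$$\frac{d\Gamma_\ell}{d\mathbb W}=\prod_i\big(1+g_i(x_i,x_i')\big),$$
where $g_i$ has zero integral in each variable.

Take a singular value decomposition $a_{ji}/w_\ell=\sum_n\lambda_n\phi_n\otimes\phi_n'$. By (7), $\rho^2:=\sum\lambda_n^2\le C2^{-j\alpha}$. Let $\xi_n,\xi_n'$ be the Wiener integrals of $\phi_n,\phi_n'$; under $\Gamma_\ell$ their correlation is $\lambda_n$. Mehler's formula, with orthonormal Hermite polynomials $\mathsf H_d$, gives
$$1+g_i=\prod_n\sum_{d\ge0}\lambda_n^d\,\mathsf H_d(\xi_n)\mathsf H_d(\xi_n').$$
Let $q=4/\alpha$, and take $j_0$ so large that $q^2\rho^2\le1/2$ in every layer. By (T5),
$$\|g_i\|_{L^q(\mu)}^2\le\prod_n\frac1{1-(q-1)^2\lambda_n^2}-1\le2q^2\rho^2\le C2^{-j\alpha}.$$

Put $\delta_j=2^{-j\alpha/4}$, which is less than $1/4$ for $j_0$ large. The layer has at most $2^j$ pairs, so
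$$\sum_i\int|g_i|1_{\{|g_i|>\delta_j\}}d\mu\le2^j\,\delta_j\big(C2^{-j\alpha/2}/\delta_j\big)^q=C^q\delta_j.$$

*Step 4: correction.* Apply Lemma 6 with $\delta=\delta_j$. Let $\Gamma^*_\ell$ be the law of $y$ when the bridges have law $\mu^*$ and $\bar y$ is independent of them, with its original law. Then
$$\Gamma_\ell^*\sim\mathbb W\sim\Gamma_\ell,\qquad\|\Gamma_\ell^*-\Gamma_\ell\|\le C\delta_j.$$
Each value $y_t$ involves at most one bridge. By Lemma 6(i), $\Gamma_\ell^*$ is a weak Brownian law of order three.

Let $Q$ be the law of $\Lambda$ under $\mathbb W\otimes\bigotimes\Gamma_\ell^*$. Since $\sum_j\delta_j<\infty$, (T3) shows that this product is equivalent to $\mathbb W\otimes\bigotimes\Gamma_\ell$. So $\Lambda$ is defined almost surely, and $Q\sim\Gamma_{{\rm Id}+K}$.

The summands of $\Lambda$ are independent, each $y^\ell$ has Brownian three-dimensional marginals, and the weights sum to one. Hence $Q$ is a weak Brownian law of order three.

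*Step 5: the additional property.* Fix $t_1,t_2$. In each layer define a law $\widetilde\Gamma_\ell$ as follows.

* If $t_1,t_2$ lie in the two intervals of one pair, take $\Gamma_\ell^*$. This requires $0<|t_1-t_2|<10\cdot2^{-j}$, so it happens in only finitely many layers.
* If they lie in two different pairs $i,l$, replace $\mu^*$ by $\mu^{il}$ from Lemma 6(iii).
* Otherwise take $\mathbb W$. In this case $t_1,t_2,u,v$ meet at most three intervals of the layer.

In each case $\widetilde\Gamma_\ell$ and $\Gamma^*_\ell$ have the same marginal at $(t_1,t_2,u,v)$, for all $u,v$. All the densities $d\widetilde\Gamma_\ell/d\mathbb W$ are bounded, and all but finitely many are at most $1+2\delta_j$. Thus $\bigotimes\widetilde\Gamma_\ell\le C\bigotimes\mathbb W$. The law $\widetilde Q$ of $\Lambda$ under $\mathbb W\otimes\bigotimes\widetilde\Gamma_\ell$ has the required properties. ∎

## 5. Forward integrals of Borel strategies

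Let $W$ be a Brownian motion, and let $\theta\in L^2(dt\otimes P)$ be progressively measurable. By the stochastic Fubini theorem,
$$\frac1\varepsilon\int_0^t\theta_s(W_{s+\varepsilon}-W_s)\,ds=\int_0^1\Big(\frac1\varepsilon\int_{(u-\varepsilon)^+}^u\theta_s1_{\{s\le t\}}ds\Big)dW_u.\tag{10}$$
So the left side has $L^2$ norm at most $\|\theta\|_{L^2(dt\otimes P)}$, and it converges in $L^2$ to the Itô integral.

**Lemma 8.** Let $K\ge0$ satisfy (3), let $P=\Gamma_{{\rm Id}+K}$, and let $q=4/\alpha$. Under $P$ we have $[X]_t=t$, every process (1) is forward integrable, and
$$\|J(\theta)_t\|_{L^2(P)}\le C\|\theta\|_{L^q(dt\otimes P)}.\tag{11}$$
The constant depends only on $K$ and the dates $t_1,\dots,t_m$.

*Proof.* Realize $X=W+Z$, where $Z$ has law $\Gamma_K$ and is independent of $W$. By (3), $E(Z_t-Z_s)^2\le C|t-s|^{1+\alpha}$. Hence $[Z]=0$ and $[X]_t=t$. The $W$-part of $J_\varepsilon(\theta)$ is handled by (10).

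Put $\zeta_s=(Z_{s+\varepsilon}-Z_s)/\varepsilon$. Treating $|t-s|\ge2\varepsilon$ and $|t-s|<2\varepsilon$ separately, (3) gives
$$|E\zeta_s\zeta_t|\le C|t-s|^{\alpha-1},$$
uniformly in $\varepsilon$.

Fix $s,t$ and put $t_0=0$. Let $d_r$ be the lengths of the gaps between consecutive distinct points of $\{t_0,\dots,t_m,s,t\}$. Let $\Delta_r$ be the corresponding increments of $X$. Then
$$|E\zeta_u\Delta_r|\le Cd_r^\alpha,\qquad E\Big(\sum c_r\Delta_r\Big)^2\ge\sum c_r^2d_r.$$
So the orthogonal projection $\hat\zeta_u$ of $\zeta_u$ on the span of the $\Delta_r$ satisfies
$$\|\hat\zeta_u\|_2^2\le C\sum d_r^{2\alpha-1}\le C\sum d_r^{\alpha-1}.$$

The variables $\theta_s,\theta_t$ are functions of $(\Delta_r)$, and Gaussian conditioning gives
$$E[\zeta_s\zeta_t\mid(\Delta_r)]=E\zeta_s\zeta_t-E\hat\zeta_s\hat\zeta_t+\hat\zeta_s\hat\zeta_t.$$
It follows that $|E\theta_s\theta_t\zeta_s\zeta_t|\le\|\theta_s\|_4\|\theta_t\|_4\,\kappa(s,t)$, where
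$$\kappa(s,t)=C\Big(|t-s|^{\alpha-1}+\sum_{i=0}^m\big(|s-t_i|^{\alpha-1}+|t-t_i|^{\alpha-1}\big)\Big).$$
The gaps between two fixed dates have been absorbed in the constant.

Now $\kappa\in L^{q/(q-1)}([0,1]^2)$ and $\iint_{[a,b]^2}\kappa\le C(b-a)^{1+\alpha}$. Therefore, uniformly in $\varepsilon$,
$$E\Big(\int_a^b\theta_s\zeta_s\,ds\Big)^2\le C\min\Big\{\|\theta\|^2_{L^q(dt\otimes P)},\ (b-a)^{1+\alpha}\sup_s\|\theta_s\|_4^2\Big\}.\tag{12}$$

By (10) and the first bound in (12), inequality (11) holds for $J_\varepsilon$, uniformly in $\varepsilon$. For smooth $\theta$, $J_\varepsilon(\theta)_t$ converges in probability by (T1). By density, it converges for every process (1), and Fatou's lemma gives (11).

By the second bound in (12) and Kolmogorov's criterion, the limit minus $\int_0^\cdot\theta\,dW$ has a continuous version. ∎

**Proof of Theorem 2(a).** Take $Q$ from Proposition 7. It remains to prove the martingale property when $K\ge0$. By Lemma 8 and $Q\sim P$, the forward integrals exist under $Q$.

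Fix dates $t_1,t_2$. For smooth $\theta$, formula (4) and Proposition 7 give
$$E_QJ(\theta)_t=E_{\mathbb W}J(\theta)_t=0,\qquad E_QJ(\theta)_t^2=E_{\widetilde Q}J(\theta)_t^2\le C\,E_{\mathbb W}\int_0^1\theta_s^2ds.$$

For a general process (1) with these dates, choose smooth $\theta^n\to\theta$ in $L^q(dt\otimes(P+\mathbb W))$. By (11), $J(\theta^n)_t\to J(\theta)_t$ in $P$-probability, and hence in $Q$-probability. The sequence is bounded in $L^2(Q)$, so it converges in $L^1(Q)$. Thus $E_QJ(\theta)_t=0$. Linearity extends this to $\mathcal M_2$. ∎

**Proof of Theorem 1(b).** The process $\nu B^H$ has law $\Gamma_K$ with
$$k(s,t)=\nu^2H(2H-1)|t-s|^{2H-2}.$$
So Theorem 2(a) applies with $\alpha=2H-1$. Let $P'$ be the law of $(X_t+\mu t)$ under $Q$. By (T2), $P'\sim\Gamma_{{\rm Id}+K}$.

The class $\mathcal M_2$ is invariant under this translation. Hence $X_t-\mu t$ is an $\mathcal M_2$-martingale under $P'$, and
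$$E_{P'}L^\theta=\frac{\mu^2}2-\frac12E_{P'}\int_0^1(\theta_t-\mu)^2dt.$$
This is maximal at $\theta=\mu$. The remaining integrability requirements in (U1) and (2) hold because the three-dimensional marginals of $P'$ are Gaussian. By [Ch], $X$ is not a semimartingale. ∎

**Proof of Corollary 3.** The law of $X$ is equivalent to $P=\Gamma_{{\rm Id}+K}$, where $k$ is a positive multiple of $|t-s|^{2H-2}$. We first show that
$$\int_0^th\,d^-S=\sigma\int_0^thS\,d^-X,\qquad h\in\mathcal M_m.\tag{13}$$
Put $\Delta_s=X_{s+\varepsilon}-X_s$. For $s\le1-\varepsilon$, Taylor's formula gives, with a path-dependent constant,
$$S_{s+\varepsilon}-S_s=\sigma S_s\Delta_s+\tfrac{\sigma^2}2S_s(\Delta_s^2-\varepsilon)+O(|\Delta_s|^3+\varepsilon|\Delta_s|+\varepsilon^2).$$
The paths of $h$ are bounded, $X$ is continuous, and $[X]_t=t$. Hence the remainder and the interval $(1-\varepsilon,1]$ contribute nothing in the limit.

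The functions $\gamma_\varepsilon(s)=\Delta_s^2/\varepsilon-1$ are bounded in $L^2(ds\otimes P)$, and their integrals over intervals tend to zero in probability. Approximating the path of $hS1_{[0,t]}$ in $L^2(ds)$ by its dyadic averages gives $\int_0^thS\gamma_\varepsilon\,ds\to0$ in probability. This proves (13).

The map $h\mapsto hS$ is a bijection of $\mathcal M_m$. So $S$ and $X$ have the same $\mathcal M_m$-martingale measures. For $m\le2$ one exists by Theorem 2(a). For $m\ge3$ none exists, by Theorem 2(b) and (T2), because $k\notin L^2$ when $H\le3/4$.

Finally, a nonnegative gain with zero mean under an equivalent measure vanishes almost surely. ∎

**Proof of Theorem 4, first assertion.** Let $Q$ be a weak Brownian law of order $m+4$. The quantity $E(V_\varepsilon(t)-t)^2$ involves four times, so it has its Brownian value, and $[X]_t=t$.

For $\theta$ as in (1), the quantities $EJ_\varepsilon(\theta)_t$ and $E[J_\varepsilon(\theta)_tJ_{\varepsilon'}(\theta)_t]$ involve at most $m+4$ times. They too have their Brownian values. By (10), $J_\varepsilon(\theta)_t$ converges in $L^2(Q)$ to a centered variable $J(\theta)_t$, with
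$$E_QJ(\theta)_t^2=E_{\mathbb W}\int_0^t\theta_u^2du.\tag{14}$$

It remains to find a continuous version. For smooth $\theta$, formula (4) shows that the fourth moment of an increment also involves only $m+4$ times. The Burkholder–Davis–Gundy inequality under $\mathbb W$ therefore gives
$$E_Q|J(\theta)_t-J(\theta)_s|^4\le C(t-s)\int_s^tE_{\mathbb W}\theta_u^4\,du.$$
Approximation in $L^4(dt\otimes\mathbb W)$, identity (14) and Fatou's lemma extend this inequality to every process (1). Its right side is at most $C_\theta(t-s)^2$, so Kolmogorov's criterion applies. ∎

## 6. Two non-Gaussian examples

Both examples apply classical sign constructions for limited independence (compare [J]) to the Lévy–Ciesielski series.

Let $h_{ji}$ be the $L^2$-normalized Haar function of $2^{-j}(i,i+1]$, and let $e_{ji}=\int_0^\cdot h_{ji}$. Consider
$$X_t=\xi\,t+\sum_{j\ge0}\sum_{0\le i<2^j}\xi_{ji}e_{ji}(t).$$
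Assume that every coefficient is standard normal, and that $\xi$ and the levels $(\xi_{ji})_i$, $j\geq 0$, are mutually independent.

By a union bound and Borel–Cantelli, $\max_i|\xi_{ji}|=O(\sqrt j)$ almost surely, so the series converges uniformly. Each $X_t$ involves at most one coefficient of each level. Hence, if each level is $n$-wise independent, $X$ is a weak Brownian motion of order $n$. Put $c_0=E|\xi|$.

**Proof of Theorem 4, optimality.** For $j\ge1$ set
$$\xi_{j,2i+1}=\sigma_j\operatorname{sgn}(\xi_{j,2i})\,|\eta_{ji}|.$$
Here the $\xi_{j,2i}$ and $\eta_{ji}$ are standard normal, the $\sigma_j$ are uniform signs, and all these variables are independent.

The absolute values of the coefficients are independent of each other and of the signs. Any product of one, two or three distinct coefficient signs in a level has mean zero. So each level is three-wise independent, and $X$ has order three.

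The expectation of $\sigma_j$ times a product of two coefficients is $c_0^2$ for the pairs $\xi_{j,2i},\xi_{j,2i+1}$, and zero otherwise. Let $\varepsilon=2^{-j}$. Since $e_{j,2i+1}(s+\varepsilon)=e_{j,2i}(s)$,
$$E\big[\sigma_j(X_{s+\varepsilon}-X_s)^2\big]=-2c_0^2\sum_ie_{j,2i}(s)^2.$$
Using $\int e_{ji}^2=2^{-2j}/12$, we obtain
$$E\big[\sigma_jV_{2^{-j}}(1/2)\big]=-c_0^2/24\qquad(j\ge2).\tag{15}$$

By Minkowski's inequality, $V_\varepsilon(1/2)$ is bounded in $L^2$. If it converged in probability, it would converge in $L^1$ to some $V\in L^2$. Bessel's inequality gives $E\sigma_jV\to0$, which contradicts (15). Finally,
$$2J_\varepsilon(X)_t+V_\varepsilon(t)=\frac1\varepsilon\int_0^t(X_{s+\varepsilon}^2-X_s^2)\,ds\longrightarrow X_t^2.$$
So $J_\varepsilon(X)_{1/2}$ does not converge in probability. ∎

**Proof of Theorem 1(c).** For $j<4$ take independent coefficients. For $j\ge4$ split level $j$ into consecutive blocks of length $n_j=2^{\lfloor j/4\rfloor}$. Take the blocks independent, each with density
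$$1+\tfrac12\prod_{i\in\text{block}}\operatorname{sgn}\xi_{ji}$$
with respect to the standard Gaussian law. Level $j$ is then $(n_j-1)$-wise independent.

Given $m$, replace the finitely many levels with $n_j\le m+4$ by independent Gaussians. This is an equivalent change of law, and it produces a weak Brownian motion of order $m+4$. By Theorem 4 and its proof, the new law is an $\mathcal M_m$-martingale measure and $[X]_t=t$. Under it, $EL^\theta=-\frac12E\int\theta^2dt$, so $\pi=0$ is optimal.

It remains to see that $X$ is not a semimartingale. For a block $B$ of level $j$, let $i(B)$ be its last index, and let $s_B$ be the product of the signs of its other coefficients. Since $\xi_{ji}=\int h_{ji}\,dX$, the sign $s_B$ is known when the interval indexed by $i(B)$ begins. Thus
$$\theta^j=2^{-j/2}\sum_Bs_B\,h_{j,i(B)}$$
is a simple predictable process with $|\theta^j|\le1$.

Its integral is $2^{-j/2}\sum_Bs_B\xi_{j,i(B)}$. This has mean $c_02^{j/2}/(2n_j)\to\infty$ and variance at most $1/n_j$. For a semimartingale, the integrals of simple predictable processes bounded by one are bounded in probability. Hence $X$ is not a semimartingale. ∎
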